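\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\newcommand{\bw}{\textsf{bw}}
\newcommand{\rk}{\textsf{rk}}

\title{Bandwidth is at Most Exponential in the Bandwidth of Subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em bandwidth} $\bw(G)$ of a graph $G$ is the least $b$ for which the vertices of $G$ can be given distinct integer positions so that adjacent vertices are at most $b$ apart. Let $h(k)$ be the largest bandwidth of a graph all of whose subtrees have bandwidth at most $k$. Answering a question of Chung and Seymour [Discrete Mathematics, 1989], Chudnovsky, Lokshtanov and Nevo [arXiv, 2026] showed that $h(k) \leq 2^{2^{O(k)}}$, by an algorithm with running time $2^{O(9^k)} n^{O(1)}$. They asked for the true growth of $h$, for which no superlinear lower bound was known.

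We show that $h(k) = 2^{\Theta(k)}$. We give a deterministic algorithm that takes a graph $G$ and an integer $k$, runs in polynomial time, and returns a subtree of $G$ of bandwidth greater than $k$ or a layout of $G$ of bandwidth $2^{O(k)}$. We also construct subcubic cacti showing that $h(k) \geq 2^{k+1}-2$. Thus the guarantee of the algorithm is optimal up to the constant in the exponent.
\end{abstract}

\section{Introduction}

An injective map $f$ from the vertices of a graph $G$ to the integers is called a {\em layout}. Its {\em bandwidth} is the largest value of $|f(u)-f(v)|$ over the edges $uv$ of $G$, and $\bw(G)$ is the smallest bandwidth that a layout of $G$ can have. Computing $\bw(G)$ is \textsf{NP}-hard~\cite{Pap}, and so is approximating it within any constant factor, even on trees~\cite{DFU}. Approximation within a factor polylogarithmic in the number $n$ of vertices is possible in polynomial time~\cite{Feige,DV}. When the bandwidth is small one would prefer a guarantee that does not depend on $n$. Dregi and Lokshtanov~\cite{DL} obtained one for trees: given a tree of bandwidth $k$, they find a layout of bandwidth $k^{O(k)}$ in polynomial time.

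Chung and Seymour~\cite{CS} asked whether large bandwidth is always witnessed by a tree. Let $h(k)$ be the supremum of $\bw(G)$ over the graphs $G$ in which every subtree, not necessarily induced, has bandwidth at most $k$. Chudnovsky, Lokshtanov and Nevo~\cite{CLN} recently proved that $h(k)$ is finite. Their main theorem is an algorithm that, in time $2^{O(9^k)} n^{O(1)}$, finds a subtree of bandwidth at least $k$ or a layout of bandwidth at most $(10^{85} k^{28})^{4^k}$. They noted that they knew no superlinear lower bound, and left the following open.

\smallskip
\noindent
{\bf Problem 1.}~\cite{CLN} {\em How fast does $h(k)$ grow?}
\smallskip

Our main result removes one exponential from the bound of~\cite{CLN}, and makes the running time polynomial even when $k$ is part of the input.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that, given a graph $G$ and a positive integer $k$, outputs a subtree $T$ of $G$ with $\bw(T) > k$ or a layout of $G$ of bandwidth $2^{O(k)}$.
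\end{theorem}

The remaining exponential is necessary, already for {\em cacti}, the connected graphs in which every edge lies on at most one cycle.

\begin{theorem}\label{thm:lower}
For every $k \geq 1$ there is a cactus $G$ of maximum degree at most $3$ such that every subtree of $G$ has bandwidth at most $k$ and $\bw(G) \geq 2^{k+1}-2$.
\end{theorem}

Together the two theorems give $h(k) = 2^{\Theta(k)}$, which settles Problem 1 up to the base of the exponential. We do not determine the base, and the one that our proof of Theorem~\ref{thm:main} yields is very large. Theorem~\ref{thm:main} can also be substituted into the proof of the forbidden subgraph characterization~\cite[Theorem 1.3]{CLN}, where it lowers the threshold from triple exponential to $2^{k^{O(k)}}$.

\subsection{Proof Outline.}
For this outline, let the {\em rank} of a connected vertex set be the largest bandwidth of a tree inside it. Our starting point is an idea of~\cite{CLN}, used there for pathwidth. Disjoint sets of maximum rank are arranged along a path or a cycle, so $G$ can be cut by small separators into pieces of smaller rank. The layouts of the pieces must then be folded so that they agree on the separators. A separator may have about $k$ vertices, and folding once for each of them costs a factor polynomial in $k$ at each of $k$ levels. We can afford only a constant factor per level. Three ideas make this possible.

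The first is to pay for a separator according to what is attached to it. In Section~\ref{sec:tame} we show that a region of rank $r$ has separators that touch only $2^{O(j)}$ disjoint small sets of rank $r-j$, simultaneously for all $j$. We call them {\em tame}. By induction a set of rank $r-j$ is exponentially cheaper than a set of rank $r$, so the cost of a tame separator is a convergent geometric series.

The second is to keep track of overlap separately from stretch. We maintain a partition of $G$ into {\em cells}, each with an interval of the real line in which it will eventually be placed. We show how to split a cell into cells of smaller rank without increasing a weighted count of the intervals over any point. Every other quantity, including the stretch, is allowed to deteriorate by a factor $2^{o(\sqrt{k})}$.

The third is to stop after about $\sqrt{k}$ rounds of splitting. At this point we lay out the cells recursively and fit each layout into its interval. The deterioration accumulated so far is $2^{o(k)}$, and it enters the bound only as an additive term. Fitting the layouts costs a factor $2^{o(\sqrt{k})}$, which is paid for by the drop of $\sqrt{k}$ in rank.

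\paragraph{Overview of the Paper.}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:rank} lists the properties of rank that we use. Section~\ref{sec:tame} constructs tame separators. In Sections~\ref{sec:slabs} and~\ref{sec:split} we split a cell in two stages, and in Section~\ref{sec:refine} we bound the resulting overlap. Section~\ref{sec:prescribed} shows how to fit a layout into an interval. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Sections~\ref{sec:main} and~\ref{sec:lower}, and the latter can be read on its own. Section~\ref{sec:conclusion} lists open questions.

\section{Notation, Definitions, and Preliminary Results}\label{sec:prelims}
Graphs are finite and simple. We identify a vertex set with the subgraph it induces. Connected sets are non-empty, and two disjoint sets are {\em adjacent} if an edge joins them. The set of vertices of $M$ with a neighbor in $G-M$ is $\partial M$. For real $\rho \geq 0$, the ball $B_H(v,\rho)$ consists of the vertices $u$ with $d_H(u,v) \leq \rho$. Intervals are closed, and $|I|$ is the length of $I$.

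A graph is {\em $k$-sparse} if every ball of radius $\rho$ has at most $2k\rho+1$ vertices. This property passes to subgraphs and bounds the maximum degree by $2k$. If a ball violates it, then a breadth first search tree of that ball has bandwidth greater than $k$.

We will often choose disjoint balls greedily from a family of balls. If we do so in order of increasing radius, then every ball of the family meets a chosen ball of no larger radius. In order of decreasing radius, it meets one of no smaller radius.

\paragraph{Embeddings and Layouts.}
A function $f : V(H) \to \mathbb{R}$ has {\em stretch} at most $L$ if $|f(u)-f(v)| \leq L$ for every edge $uv$. It has {\em congestion} at most $w$ if every interval of length $1$ contains the images of at most $w$ vertices. Sorting the vertices by such a function gives a layout of bandwidth at most $(L+1)w$. The {\em span} of a vertex set is the smallest interval containing its image.

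Let $f$ and $f'$ have stretch at most $L$, let $S \subseteq V(H)$, and let $K>0$. To {\em clamp $f'$ to $f$ at $S$ with slope $K$} is to replace each $f'(v)$ by the nearest point of
$$[\,f(v) - K d_H(v,S),\ f(v) + K d_H(v,S)\,].$$
The resulting function has stretch at most $L+K$ and lies between $f$ and $f'$. It equals $f$ on $S$, and it equals $f'$ at every $v$ with $|f(v)-f'(v)| \leq K d_H(v,S)$.

\paragraph{Rooted Minors.}
A minor model is {\em $S$-rooted} if each of its branch sets meets $S$. We use the following theorem of Hodor, La, Micek and Rambaud.

\begin{theorem}[\cite{HLMR}]\label{thm:rooted}
Let $F$ be a non-empty forest, $H$ a graph and $S \subseteq V(H)$, and suppose that $H$ has no $S$-rooted model of $F$. Then some induced subgraph $H_0$ of $H$ containing $S$ has a path decomposition of width at most $2|V(F)|-2$ such that each component of $H - H_0$ has all its neighbors in one bag.
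\end{theorem}

\paragraph{Parameters.}
All constants hidden in $O(\cdot)$ are absolute. In proving Theorem~\ref{thm:main} we may assume that $k$ exceeds any given absolute constant. Set
$$\lambda = k^4, \quad \kappa = \lceil k^{1/10} \rceil, \quad \mu = \lambda^{2\kappa}, \quad n_0 = 3\lceil \kappa \ln (4k) \rceil + 4, \quad \Lambda = \mu^{2n_0}, \quad t = \lceil 2\log_2 \Lambda \rceil.$$
Let $a_0, a_1, \ldots, a_{m-1}$ be the sequence $0,1,2,\ldots,t,2t,4t,\ldots$, stopped at its first term that is at least $\sqrt{k}$. Put $\tau = a_{m-1}$ and $\Gamma = \Lambda^m$. Then $\sqrt{k} \leq \tau < 2\sqrt{k}$. Both $m$ and $\log \Lambda$ are $O(k^{1/5}\log^2 k)$, and so
$$\Gamma^{O(1)} = 2^{o(\tau)}.$$
We write $x \lesssim y$ if $x \leq \Lambda^{O(1)} y$, and $x \approx y$ if $x \lesssim y \lesssim x$.

\section{Rank Functions}\label{sec:rank}
The largest bandwidth of a subtree is hard to compute, so we isolate the properties of it that we need. A {\em rank function} on $G$ assigns to each connected set $Y$ a {\em rank} $\rk(Y) \in \{0,\ldots,k\}$, so that the following hold for all integers $\sigma \geq 0$ and $j \geq 1$.

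\begin{enumerate}
\item[(R1)] If $Y \subseteq Y'$ then $\rk(Y) \leq \rk(Y')$. Moreover, $\rk(Y)=0$ if and only if $|Y|=1$.
\item[(R2)] Let $A, Y_1, Y_2, Y_3$ be disjoint connected sets with $A$ adjacent to each $Y_i$. Suppose that $Y_1$ and $Y_2$ have rank at least $\sigma$, and that $\rk(Y_3) \geq \sigma$ or $|Y_3| \geq \lambda|A \cup Y_1 \cup Y_2|$. Then the union of the four sets has rank at least $\sigma+1$.
\item[(R3)] Let $A, P_1, \ldots, P_{6j}$ be disjoint connected sets with $A$ adjacent to each $P_i$, such that $|A|=1$ or $|P_i| \geq \lambda|A|$ for all $i$. Suppose that either (a) each $P_i$ has rank at least $\sigma$, or (b) $A$ contains disjoint connected sets $Y_1,\ldots,Y_{6j}$ of rank at least $\sigma$ with $Y_i$ adjacent to $P_i$. Then the union of all these sets has rank at least $\sigma+j$.
\end{enumerate}

The first case of (R2) mirrors the three-branch rule for the pathwidth of trees~\cite{Sch}. The second is the mechanism behind the Cantor combs of~\cite{CS,DL}.

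\begin{lemma}\label{lem:rules}
Consider sets as in {\rm (R2)} or {\rm (R3)}, with $k$ in place of $\lambda$, and put $j=1$ in the case of {\rm (R2)}. Suppose that in place of each assumption of rank at least $\sigma$ we are given a spanning tree of that set with bandwidth at least $\sigma$. Then we can construct in polynomial time a spanning tree of the union with bandwidth at least $\min(\sigma+j,k+1)$.
\end{lemma}

\begin{proof}
Extend the given trees to spanning trees of $A$ and of the sets outside $A$. Join each set outside $A$ to $A$ by one edge, choosing an edge from $P_i$ to $Y_i$ in case (b) of (R3). Let $T$ be the resulting tree and $f$ an optimal layout of $T$, of bandwidth $b$. We may assume that $b \leq k$. Let $Y$ be a subtree of $T$. If for every $u \in Y$ at least $j$ of the positions $f(u)+1, \ldots, f(u)+b$ are used by $T-Y$, then the order induced on $Y$ shows that $\bw(Y) \leq b-j$. It suffices to find such a $Y$ with $\bw(Y) \geq \sigma$.

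For (R2), the path in $T$ between the leftmost and the rightmost vertex misses some $Y_i$, and this path uses one of any $b$ consecutive positions following a vertex of $Y_i$. So we can take $Y = Y_i$, provided that $i \neq 3$ when $|Y_3| \geq k|A \cup Y_1 \cup Y_2|$. In that case $Y_3$ does not fit in the span of $A \cup Y_1 \cup Y_2$. Hence it contains an end of the path, and indeed $i \neq 3$.

For (R3), let $T_i$ be $P_i$ in case (a) and $P_i \cup Y_i$ in case (b). Each $P_i$ is adjacent to $A$ in $T$ and has a vertex outside the span of $A$. So it uses one of the $b$ positions immediately to the left of this span, or one of the $b$ immediately to the right. One of these two windows meets at least $3j \geq 2j+1$ of the trees $T_i$. Among these trees, let $Y$ be one that is neither among the $j$ that start first nor among the $j$ that end last. Let $u \in Y$. If $u$ lies to the left of the window, then each of the $j$ trees that start first uses a position in $f(u)+1,\ldots,f(u)+b$. Otherwise each of the $j$ trees that end last does.
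\end{proof}

In particular, if all subtrees of $G$ have bandwidth at most $k$, then the largest bandwidth of a spanning tree of $Y$ is a rank function. {\em From here to the end of Section~\ref{sec:prescribed}, $G$ is a connected $k$-sparse graph with a fixed rank function.}

\begin{lemma}\label{lem:rounds}
Let $H$ be an induced subgraph of $G$ whose components have rank less than $\sigma+j$, where $\sigma \geq 0$ and $j \geq 1$. Obtain $H'$ by contracting some disjoint connected sets of rank at least $\sigma$, and let $S$ be the set of contracted vertices. Then $V(H')$ has a partition into {\em rounds} $E_1, E_2, \ldots$, with {\em bags} $W_1, W_2, \ldots \subseteq V(H')$ of size at most $3^{j+1}$, such that $E_i \cap S \subseteq W_i$ and every component of $H'-W_i$ is contained in one of $\bigcup_{i'<i} E_{i'}$, $E_i$ and $\bigcup_{i'>i} E_{i'}$.
\end{lemma}

\begin{proof}
Let $F$ be the complete ternary tree of height $j$, which has $(3^{j+1}-1)/2$ vertices. By (R2) and induction on the height, an $S$-rooted model of $F$ would give a connected set of rank at least $\sigma+j$ in $H$. So Theorem~\ref{thm:rooted} applies; let $W_1, W_2, \ldots$ be its bags. Put each vertex of a bag in the round of the first bag containing it. Put each remaining component in the round of a bag containing its neighbors.
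\end{proof}

\section{Tame Separators}\label{sec:tame}
We first show that few sets of high rank in a ball can be linked to far away. This is not immediate from (R3), because the linking paths may return to the ball many times.

\begin{lemma}\label{lem:legs}
Let $H$ be a connected set of rank less than $\sigma+j$, where $\sigma \geq 0$ and $j \geq 1$. Let $q = 216^j$, let $x \in H$, and let $R$ be a positive integer. Then there are no connected sets $Y_1,\ldots,Y_q \subseteq B_H(x,R)$ of rank at least $\sigma$, and paths $P_i$ in $H$ from $Y_i$ to a vertex at distance at least $\lambda^{2q}R$ from $x$, such that the sets $Y_i \cup P_i$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose there are. Contract the sets $Y_i$ and apply Lemma~\ref{lem:rounds}. Go through the rounds in order, and select a round whenever the number of contracted vertices seen since the previous selected round exceeds $q/(12j)$. The union $W$ of the bags of the selected rounds has size at most $12j \cdot 3^{j+1} \leq q/2$, and each component of $H'-W$ has at most $q/(12j)$ contracted vertices. At least $q/2$ of the sets $Y_i \cup P_i$ avoid $W$. So we may assume that those with $i \leq 6j$ lie in distinct components of $H'-W$.

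Let $B_l$ be the image of $B_H(x,\lambda^{2l}R)$ in $H'$, and let $T$ be a minimal subtree of $B_0$ containing the contracted vertices $Y_1, \ldots, Y_{6j}$. Since $T$ has at most $6j$ leaves, $T-W$ has at most $|W|+6j<q$ components. The number of components of $B_l - W$ that meet $T$ does not increase with $l$, so it is the same for $l$ and $l+1$ for some $l<q$.

Let $A$ be the union of $T$ and the components of $B_l-W$ that meet $T$, and let $A_i$ be the one of these components that contains $Y_i$. For $i \leq 6j$, follow $P_i$ until it first reaches distance $\lambda^{2l+2}R$ from $x$. This subpath lies in the component of $B_{l+1}-W$ containing $A_i$, so by the choice of $l$ it meets $A$ only in $A_i$. Now undo the contractions. The part of the subpath after its last vertex in $A_i$ has at least $(\lambda^2-1)\lambda^{2l}R \geq \lambda|A|$ vertices. Case (b) of (R3) gives $\rk(H) \geq \sigma+j$, a contradiction.
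\end{proof}

\begin{lemma}\label{lem:tame}
There is an absolute constant $c$ with the following property. Given an induced subgraph $H$ of $G$, a vertex $x \in H$ and $s>0$, we can find in polynomial time a connected set $U$ and a set $Z$ of at most $44k$ vertices such that
\begin{enumerate}\setlength\itemsep{-2pt}
\item[(i)] $B_H(x,s) \subseteq U$ and $U \cup Z \subseteq B_H(x,\Lambda s)$, and if $s \geq 1$ then $Z \cap B_H(x,s) = \emptyset$;
\item[(ii)] every vertex of $U$ with a neighbor in $H-U$ belongs to $Z$;
\item[(iii)] if $\sigma \geq 0$, $j \geq 1$ and $\rk(B_H(x,\Lambda s)) < \sigma+j$, then $H-Z$ has at most $c^j$ disjoint connected sets that are adjacent to $Z$, have rank at least $\sigma$, and have at most $s$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s<1$, take $U=Z=\{x\}$. Otherwise put $R_i = \lceil s \rceil \mu^{n_0+i}$, and let $\Sigma_i$ be the set of vertices whose distance from $x$ is between $R_{-i}$ and $R_i$. We maintain an index $i$ and disjoint sets $Z, Z^* \subseteq \Sigma_i$ whose union meets every path from $x$ to distance $R_i$. Initially $i=1$, $Z=\emptyset$, and $Z^*$ is a smallest sphere around $x$ with radius in $[R_0,2R_0]$. By sparseness, $|Z^*| \leq 4k$.

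While $Z^* \neq \emptyset$ we perform the following step. Give weight $1$ to the vertices of $\Sigma_i$ and weight $2$ to all others. Find a set $Z' \subseteq \Sigma_{i+3} \setminus Z$ of minimum weight such that $Z \cup Z'$ meets every path from $x$ to distance $R_{i+3}$. As $Z^*$ is a candidate,
$$|Z'| + |Z' \setminus \Sigma_i| \leq |Z^*|.$$
If $|Z' \setminus \Sigma_i| > |Z^*|/\kappa$, replace $Z^*$ by $Z'$. Otherwise let $F$ be the smallest subset of $Z'$ that contains $Z' \cap \Sigma_i$ and has distance more than $s$ from $Z' \setminus F$. All of $F$ is within distance $4ks$ of $\Sigma_i$, so $F \subseteq \Sigma_{i+1}$. We {\em freeze} $F$: we add it to $Z$ and replace $Z^*$ by $Z' \setminus F$. In both cases we then increase $i$ by $3$.

Every step multiplies $|Z^*|$ by at most $1-1/\kappa$, so $i$ never exceeds $n_0-3$. Every freezing step divides $|Z^*|$ by at least $\kappa$, so there are at most $11$ of them, and $|Z| \leq 44k$. At the end let $U$ consist of the component of $H-Z$ containing $x$, together with its neighbors. Then (i) and (ii) hold.

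We turn to (iii). Put $q=216^j$. If $q > \kappa$ then it suffices to note that $Z$ has at most $88k^2 \leq 88q^{20}$ neighbors, so assume $q \leq \kappa$. It is enough to bound the number of sets adjacent to one frozen set $F$. Let $i$, $Z$ and $Z'$ now refer to the moment just before $F$ was frozen, and let $U'$ be the component of $H - (Z \cup Z')$ containing $x$. The sets we are counting avoid $Z \cup F$, and they avoid $Z' \setminus F$ because they have at most $s$ vertices. So each is contained in $U'$ or disjoint from it. By (R3), fewer than $6j$ of them are adjacent to any one vertex. At the cost of a factor $12j$ we may therefore consider sets $Y_1,\ldots,Y_p$ adjacent to distinct vertices $z_1,\ldots,z_p \in F$, either all inside $U'$ or all outside. Let $F' = \{z_1,\ldots,z_p\}$.

Suppose they are inside. Let $W$ meet every path in $\Sigma_{i+3} - (Z \cup U')$ from $F'$ to distance $R_{i+3}$, with $W$ inside this graph. By considering the last vertex of $Z'$ on a path from $x$, we see that $(Z' \setminus F') \cup W$ was a candidate for $Z'$. Hence $|W| \geq p/2$, and Menger's Theorem gives at least $p/2$ disjoint such paths. They avoid the sets $Y_l$, which lie within distance $R_{i+2}$ of $x$. Lemma~\ref{lem:legs}, applied in $B_H(x,\Lambda s)$, gives $p<2q$.

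Suppose they are outside. Considering the first vertex of $Z'$ instead, we obtain in the same way at least $p/2$ disjoint paths in $(U' \cup F') \cap \Sigma_{i+3}$ from distance $R_{-i-3}$ to $F'$. Add $Y_l$ to the path ending in $z_l$. The resulting sets are disjoint from each other and from $A = B_H(x,R_{-i-3}-1)$. Each is adjacent to $A$ and has at least $R_{-i-1}-R_{-i-3} \geq \lambda|A|$ vertices. Case (a) of (R3) gives $p<12j$.
\end{proof}

We call $(U,Z)$ the {\em tame pair}, and $Z$ the {\em tame separator}, for $(H,x,s)$.

\section{Cutting a Cell into Slabs}\label{sec:slabs}
Let $g : V(G) \to \mathbb{R}$ have stretch at most $L$, where $L \geq 1$. A {\em cell} for $(g,L)$ is a non-empty vertex set $M$ together with an integer {\em label} $r$, a {\em scale} $s \geq \Lambda^{-3}$ and an interval $I$, such that
\begin{itemize}\setlength\itemsep{-2pt}
\item every component of $M$ has rank at most $r$,
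\item $M$ is contained in a ball of $G$ of radius $\Lambda^3 s$, and
\item $g(M) \subseteq I$ and $|I| \geq s/L$.
\end{itemize}
Note that $|M| \leq \Lambda^4 s$, and that we can always shrink $I$ so that $|I| \leq 2\Lambda^3 sL$. Let $\nu_\sigma(M)$ be the largest number of disjoint connected subsets of $M$ that meet $\partial M$, have rank at least $\sigma$, and have at most $s$ vertices.

Suppose that $r \geq 1$. For $v$ in a component of $M$ of rank $r$, let $\rho(v)$ be the least radius of a ball of $M$ around $v$ that has rank $r$. On the other components put $\rho(v) = \Lambda^4 s$. The function $\rho$ has stretch at most $1$, and $1 \leq \rho \leq \Lambda^4 s$. In this section we cut $M$ into {\em slabs}, on each of which $\rho$ is roughly constant and roughly bounds the size.

\begin{lemma}\label{lem:slabs}
There is an absolute constant $c_0 \geq 8$ such that the following holds for every cell $M$ with $r \geq 1$ and $|I| \leq 2\Lambda^3 sL$. There are a partition of $M$ into slabs $Q$, a set $Z \subseteq M$, a function $g_0 : M \to I$ and intervals $I_Q$ such that, writing $\rho_Q = \min_Q \rho$ and $Q^\circ = Q \setminus Z$:
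\begin{enumerate}
\item[(S1)] $|Q| \lesssim \rho_Q$, and $\rho \approx \rho_Q$ on $Q$. Every ball $B_M(v,\rho(v)/2)$ meets $O(1)$ slabs.
\item[(S2)] All neighbors of $Q^\circ$ in $M - Q^\circ$ lie in $Z$, and only $O(k)$ vertices of $Z$ lie in $Q$ or are adjacent to $Q^\circ$. For $0 \leq \sigma \leq r$, the set $Q^\circ$ contains $O(c^{r-\sigma})$ disjoint connected sets that are adjacent to $Z$, have rank at least $\sigma$, and have at most $\rho_Q/\Lambda^{c_0}$ vertices.
\item[(S3)] The stretch of $g_0$ is $\lesssim L$, and $|g_0(u)-g(u)| \lesssim L\rho(u)$ for all $u \in \partial M$.
\item[(S4)] $g_0(Q) \subseteq I_Q \subseteq I$ and $\frac{\rho_Q}{L(1+\nu_r(M))} \lesssim |I_Q| \lesssim L\rho_Q$. Every point lies in $O(1+\nu_r(M))$ of the intervals $I_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of rank less than $r$, if there are any, together form one slab $Q$. It is disjoint from $Z$, and we take $g_0=g$ on $Q$ and $I_Q=I$. We treat each component $X$ of rank $r$ separately.

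\smallskip\noindent{\bf Stations and regions.}
Choose disjoint balls $B_X(x,\Lambda^3\rho(x))$ greedily in order of increasing radius. For every $v \in X$ there is then a chosen center $x(v)$ with $\rho(x(v)) \leq \rho(v)$ and $d_X(v,x(v)) \leq 2\Lambda^3\rho(v)$. For each center $x$ let $(U_x,Z_x)$ be the tame pair for $(X,x,\rho(x))$, and call $U_x$ a {\em station}. Stations have rank $r$, and $\rho(x) \leq |U_x| \leq \Lambda^2\rho(x)$. Distinct stations $U,U'$ are at distance more than $|U|+|U'|$. Let $\delta(v)$ be the distance from $v$ to the nearest station.

\sta{\label{sta:rho} Every station $U$ satisfies $\rho(v) \leq d_X(v,U)+|U|$. If $U$ is a station nearest to $v$, then $\delta(v)+|U| \leq 6\Lambda^3\rho(v)$.}

The first part holds because $U$ has rank $r$. For the second, $\delta(v) \leq 2\Lambda^3\rho(v)$, and either $U=U_{x(v)}$ or $|U| < d_X(U,U_{x(v)}) \leq 4\Lambda^3\rho(v)$. This proves~(\ref{sta:rho}).

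Call the components that remain after deleting all stations {\em gaps}, and call two stations {\em neighbors} if some gap is adjacent to both. By (R2), no gap is adjacent to three stations and no station has three neighbors. So the stations form a path or a cycle. A {\em region} is either a {\em loop}, which is a station together with the gaps adjacent only to it, or a {\em link}, which is two neighboring stations together with the gaps adjacent to both. List the regions in order as $X_1,\ldots,X_q$, with loops and links alternating. In the case of a cycle we cut it open at the first station.

A region $X_i$ has a first station $U^-$ and a last station $U^+$, its {\em ends}, which coincide for a loop. Put $\ell_i = d_{X_i}(U^-,U^+)$, and for $v \in X_i$ put
$$e^\pm(v) = d_{X_i}(v,U^\pm), \qquad D^\pm(v) = e^\pm(v)+|U^\pm|, \qquad D(v) = \min(D^-(v),D^+(v)).$$
Then $\delta = \min(e^-,e^+)$, and $D \approx \rho$ by~(\ref{sta:rho}).

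\smallskip\noindent{\bf The slabs.}
For each region $X_i$, each end $U_x$ of it, and each integer $l \geq 0$ with $\Lambda^l|U_x| \leq |X_i|$, take the tame separator for $(X_i,x,\Lambda^l|U_x|)$. Put in $Z$ the vertices of these separators that are not in stations, as well as all the sets $Z_x$. A {\em piece} is a component of $X-Z$ or a single vertex of $Z \cap X$. Every piece lies in a station or a gap. We assign it to the loop of that station or to the region of that gap.

On a piece, each of $D^-$ and $D^+$ varies by a factor $\Lambda^{O(1)}$. This is clear for single vertices and inside stations. If any other piece has a vertex with $D^\pm \leq \Lambda^l|U^\pm| \leq |X_i|$, then by Lemma~\ref{lem:tame}(i) and (ii) the whole piece lies within distance $\Lambda^{l+1}|U^\pm|$ of the center of $U^\pm$. For larger $l$ this conclusion is trivial.

Two pieces of one region go in the same slab if their minima of $D$ lie in the same range $[\Lambda^l,\Lambda^{l+1})$ and are attained by the same sign, with ties broken arbitrarily. We call $l$ the {\em index} of the slab. A slab $Q$ of index $l$ lies within distance $\lesssim \Lambda^l$ of one center in its region. Hence $|Q| \lesssim \Lambda^l \approx \rho_Q$. Both $D^-$ and $D^+$ are at least $\Lambda^l$ on $Q$, so each varies by a factor $\Lambda^{O(1)}$ on all of $Q$.

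If $B_X(v,\rho(v)/2)$ meets a station $U$, then $\rho(v) \leq 2|U|$ by~(\ref{sta:rho}). So this ball cannot meet two stations, and it meets slabs of at most three regions. As $\rho \approx \rho(v)$ on the ball, (S1) follows.

A vertex of $Z$ that lies in $Q$ or is adjacent to $Q^\circ$ belongs to a separator taken in the region of $Q$, or to $Z_x$ for an end $U_x$ of that region. If this separator was taken with parameter $s'$ around the center of $U^\pm$, then $s' \approx D^\pm$ on $Q$, by Lemma~\ref{lem:tame}(i). Thus there are $O(1)$ such separators, and all have $s' \gtrsim \rho_Q$. A component of $Q^\circ$ in a gap avoids each of them entirely. A component inside a station $U_x$ has neighbors only in $Z_x$. Now (S2) follows from Lemma~\ref{lem:tame}(iii).

\smallskip\noindent{\bf Placing the regions on a line.}
For $5 \leq i \leq q-4$ let $\ell_i^* = \max(\ell_{i-2},\ldots,\ell_{i+2})$.

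\sta{\label{sta:hair} If $5 \leq i \leq q-4$ then $|X_i| \leq \Lambda\ell_i^*$.}

Let $Y_1$ be the station before $U^-$ and $Y_2$ the station after $U^+$. Let $A$ consist of $U^- \cup U^+$ and the interiors of shortest paths across the two or three links between $Y_1$ and $Y_2$. Then $|A \cup Y_1 \cup Y_2| \leq 7\ell_i^*$. By (R2), every component of $X_i-A$ has fewer than $7\lambda\ell_i^*$ vertices. So $X_i$ lies in a ball of radius $14\lambda\ell_i^*$, and sparseness proves~(\ref{sta:hair}).

For a slab $Q$ of index $l$ in $X_i$ put $\delta_Q = \Lambda^{l+c_1}$. Here the constant $c_1$ is so large that $\delta_Q$ is at least $2\max_Q\delta$ plus the largest distance in $X_i$ between two vertices of $Q$. Let $\varepsilon = \Lambda^{-c_1-2}$, $p_1=0$ and $p_{i+1} = p_i+\ell_i$. For the region $X_i$ and $y \geq 0$ define
\begin{align*}
\gamma^-(y) &= p_i + \min(y,\ell_i/2) + \varepsilon_i\max(y-\ell_i/2,0),\\
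\gamma^+(y) &= p_{i+1} - \min(y,\ell_i/2) + \varepsilon_i\max(y-\ell_i/2,0),
\end{align*}
where $\varepsilon_i = \pm\varepsilon$. If $5 \leq i \leq q-4$ and $\ell_i < \ell_i^*$, the sign points towards a region attaining $\ell_i^*$. Otherwise it is arbitrary. For $v \in X_i$ let $\iota(v)$ be the sign of a nearer end, and put $p(v) = \gamma^{\iota(v)}(\delta(v))$. Equivalently,
$$p = p_i + \ell_i/2 + \min(e^-,\ell_i/2) - \min(e^+,\ell_i/2) + \varepsilon_i\max(\delta-\ell_i/2,0),$$
so $p$ has stretch at most $3$ on $X_i$. Each station is mapped to one point, its {\em position}, except that the first station of a cycle has the two positions $p_1$ and $p_{q+1}$.

Let $J_Q$ be the union of the sets $\gamma^{\iota(v)}([\min_Q\delta,\delta_Q])$ over $v \in Q$. If both signs occur then $\delta_Q \geq \ell_i$, so $\gamma^-(\delta_Q)=\gamma^+(\delta_Q)$. Hence $J_Q$ is an interval. It contains $p(Q)$, and $|J_Q| \approx \rho_Q$. All the $J_Q$ and all positions lie in an interval $J$ of length $O(|X|)$.

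\sta{\label{sta:overlap} Every point lies in $O(1)$ of the intervals $J_Q$ of $X$.}

For $5 \leq i \leq q-4$, claim~(\ref{sta:hair}) gives $\varepsilon\delta_Q \leq \ell_i^*/2$, so the intervals of $X_i$ lie in $[p_{i-2},p_{i+3}]$. It therefore suffices to consider one region. If a slab of index $l$ has a vertex with $\delta<\Lambda^l/2$, then the end $U$ nearer to this vertex has $|U|>\Lambda^l/2$, and so $|U| \approx \Lambda^l$ by~(\ref{sta:rho}). There are $O(1)$ such slabs. For the others, $[\min_Q\delta,\delta_Q] \subseteq [\Lambda^l/2,\Lambda^{l+c_1}]$. Since a point has at most two preimages under each of $\gamma^-$ and $\gamma^+$, this proves~(\ref{sta:overlap}).

\smallskip\noindent{\bf Folding the line into $I$.}
Consider the balls $B_M(u,\rho(u))$ with $u \in \partial M$ and $\rho(u) \leq s/(3k)$. They have rank $r$ and at most $s$ vertices. Choose disjoint ones greedily in order of increasing radius, and {\em pin} the station of $x(u)$ for each chosen $u$. At most $\nu_r(M)$ stations are pinned in all of $M$.

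If $X$ has a pinned station, let $I_X=I$. At the positions of each station $U_x$ that is pinned or first, prescribe the value $g(x)$. The centers of the ends of a link $X_i$ are at distance at most $2\ell_i$, so prescribed values at positions $d$ apart differ by at most $2Ld$. The components $X$ without a pinned station receive subintervals $I_X \subseteq I$ of length $|I||X|/|M|$ with disjoint interiors. For these we prescribe the midpoint of $I_X$ at the positions of the first station.

Let $\varepsilon' = 1/(\Lambda^5L)$, so that $\varepsilon'|J| \leq |I_X|/2$. We extend the prescribed values to a continuous piecewise linear map $\phi : J \to I_X$. Between consecutive prescribed positions we interpolate linearly if this gives a slope of absolute value at least $\varepsilon'$. Otherwise we use two pieces of slopes $\varepsilon'$ and $-\varepsilon'$, in an order that stays inside $I_X$. Beyond the extreme prescribed positions we use slope $\pm\varepsilon'$. If $X$ has $n_X$ pinned stations then $\phi$ has $O(1+n_X)$ pieces, with slopes between $\varepsilon'$ and $2L$ in absolute value.

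Put $g_0 = \phi \circ p$, which is well defined also for a cycle, and $I_Q = \phi(J_Q)$. The stretch of $g_0$ is at most $6L$, and (S4) follows from~(\ref{sta:overlap}). Finally let $u \in \partial M \cap X$. If $\rho(u) > s/(3k)$ then $|g_0(u)-g(u)| \leq |I| \lesssim L\rho(u)$. Otherwise $u$ is within distance $\lesssim \rho(u)$ of the center of a pinned station, where $g_0$ and $g$ agree. This proves (S3).
\end{proof}

\section{Splitting a Slab}\label{sec:split}
Throughout this section $Y$ is an induced subgraph of $G$ whose components have rank at most $r$, and $s_0>0$ is such that $|Y| \lesssim s_0$ and every ball $B_Y(v,s_0)$ has rank less than $r$. Put $s_j = s_0\Lambda^{-4j}$. We cover $Y$ by small sets in $m$ levels, starting with the places of highest rank.

\begin{lemma}\label{lem:split}
There are a set $Z_Y \subseteq Y$ and a set of {\em centers} $x$, each with a {\em level} $j \in \{1,\ldots,m\}$ and a connected set $V_x \subseteq B_Y(x,\Lambda^3s_j)$, and a partition of $Y \setminus Z_Y$ into pairwise non-adjacent, possibly empty sets $M_x \subseteq V_x$, with the following properties. Define the {\em patch} $P_x$ as the set of vertices within distance $s_m$ of $V_x$ in $Y$.
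\begin{enumerate}\setlength\itemsep{-1pt}
\item[(P1)] Each component of $Y$ contains $\Gamma^{O(1)}$ centers and vertices of $Z_Y$.
\item[(P2)] If $x$ has level $j$ then $\rk(V_x) < r-a_{j-1}$. If also $j<m$ then $\rk(V_x) \geq r-a_j$.
\item[(P3)] If $r>\tau$ and $j<m$, then every patch of level at most $j$ meets $2^{O(a_j)}$ patches of level $j$.
\item[(P4)] If $r>\tau$, $x$ has level $j<m$ and $0 \leq \sigma<r$, then $M_x$ contains at most $2^{O(a_j)}c^{r-\sigma}$ disjoint connected sets that are adjacent to $Z_Y$, have rank at least $\sigma$, and have at most $s_j$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct sets $Y = Y_1 \supseteq Y_2 \supseteq \cdots \supseteq Y_m$ such that every ball of radius $s_{j-1}$ in $Y_j$ has rank less than $r-a_{j-1}$. For $j<m$ let $K_j$ be the set of $v \in Y_j$ with $\rk(B_{Y_j}(v,s_j)) \geq r-a_j$, and let $K_m=Y_m$. The centers of level $j$ form a maximal subset of $K_j$ with pairwise distances greater than $\Lambda^2s_j$ in $Y_j$. For each of them let $(U_x,Z_x)$ be the tame pair for $(Y_j,x,s_j)$. Let $Y^x$ be obtained from $Y_j$ by deleting $U_{x'}$ for all other centers $x'$ of level $j$, and let $(V_x,Z'_x)$ be the tame pair for $(Y^x,x,\Lambda^2s_j)$. We call $Z_x$ and $Z'_x$ the {\em separators of $x$}.

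The ball $B_{Y_j}(x,2\Lambda s_j)$ lies in $Y^x$, so $U_x \subseteq V_x$. This gives (P2). A shortest path from a vertex of $K_j$ to a nearest center $x$ also lies in $Y^x$, so the sets $V_x$ cover $K_j$.

Delete all separators of level $j$ from $Y_j$, and consider a remaining component. If it meets some $U_x$ then it lies in $U_x$. Otherwise it lies in every $Y^x$, and hence in each $V_x$ that it meets. Assign every component that meets $\bigcup_x V_x$ to one center $x$ for which it lies in $V_x$. Let $M_x$ be the union of the components assigned to $x$, and $Y_{j+1}$ the union of the unassigned ones. Since $Y_{j+1}$ avoids $K_j$, the invariant is maintained, and $Y_{m+1}=\emptyset$. Let $Z_Y$ be the union of all separators.

A component of $Y_j$ with $n'$ vertices has at most $1+n'/s_j$ centers of level $j$. Each center increases the number of components by $O(k^2)$. So a component of $Y$ has at most $k^{O(m)}(1+|Y|/s_m) = \Gamma^{O(1)}$ centers in all, which gives (P1).

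From now on assume $r>\tau$, and consider only levels $l<m$ that have a center. For these $r-a_l \geq 1$, so $s_l \geq 1$. For a center $x$ of level $l$ put
$$\bar V_x = V_x \cup Z_x \cup Z'_x, \qquad O_x = B_{Y^x}(x,2\Lambda^3s_l), \qquad d_l = 3^{a_l-a_{l-1}}.$$
The set $O_x$ is connected, contains $\bar V_x$, has rank at least $r-a_l$, and has at most $s_{l-1}$ vertices.

\sta{\label{sta:degree} The set $O_x$ meets at most $d_l$ sets $O_{x'}$ of level $l$, counting itself.}

Suppose that $l \leq t$ and that $O_x$ meets three other sets $O_{x'}$. For each of them, $O_x \cup O_{x'}$ contains a path from $x$ to $U_{x'}$ that avoids the other two sets $U_{x'}$. By (R2), the ball $B_{Y_l}(x,s_{l-1})$ has rank at least $r-a_l+1 = r-a_{l-1}$, a contradiction. If $l>t$, note that the balls of radius $\Lambda^2s_l/2$ around the centers $x'$ in question are disjoint, have at least $\Lambda^2s_l/2$ vertices each, and lie within distance $5\Lambda^3s_l$ of $x$. By sparseness there are at most $\Lambda^2 \leq 2^t \leq d_l$ of them. This proves~(\ref{sta:degree}).

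\sta{\label{sta:near} If $u$ is within distance $3s_l$ of $\bar V_x$ in $Y_l$, then $u \in O_{x'}$ for a center $x'$ of level $l$ such that $O_{x'}$ meets $O_x$.}

If a shortest path from $\bar V_x$ to $u$ lies in $Y^x$, take $x'=x$. Otherwise the path meets some $U_{x'}$, and then it lies entirely in $O_{x'}$. This proves~(\ref{sta:near}).

Fix a center $x_0$ of level $i<m$. Let $\mathcal{N}_l$ be the set of centers $x$ of level $l$ for which $Y$ has a path of length at most $2s_m+1$ from $\bar V_x$ to $V_{x_0}$.

\sta{\label{sta:count} For all $l<m$ we have $|\mathcal{N}_l| \leq (36c^2)^{a_l}$.}

Consider $x \in \mathcal{N}_l$ and its path. Suppose first that the path stays in $Y_l$, which forces $l \leq i$. If $l=i$, apply~(\ref{sta:near}) to the end of the path, which lies in $O_{x_0}$. If $l<i$, apply it to $x_0$. In either case~(\ref{sta:degree}) leaves at most $d_l^2$ choices for $x$.

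Otherwise the first vertex of the path outside $Y_l$ has a neighbor in $Y_l$. So it lies in a separator of a center of some level $l'<l$, and this center belongs to $\mathcal{N}_{l'}$. By~(\ref{sta:near}), some $O_{x'}$ meeting $O_x$ is adjacent to that separator. The sets $O_{x'}$ of level $l$ lie in the graph in which the separator was taken, avoid the separator, and have at most $s_{l'}$ vertices. The ball in Lemma~\ref{lem:tame}(iii) has rank less than $r-a_{l'-1}$. So at most $c^{a_l-a_{l'-1}}$ disjoint sets $O_{x'}$ are adjacent to the separator, and by~(\ref{sta:degree}) at most $d_l$ times as many in all. Therefore
$$|\mathcal{N}_l| \leq d_l^2\Big(1 + 2\sum_{1 \leq l'<l} c^{a_l-a_{l'-1}}|\mathcal{N}_{l'}|\Big) \leq (18c^2)^{a_l} + \sum_{1 \leq l'<l}(18c^2)^{a_l-a_{l'}}|\mathcal{N}_{l'}|.$$
Here we used that the differences $a_l-a_{l-1}$ are non-decreasing, so that $a_l-a_{l'-1} \leq 2(a_l-a_{l'})$. Since $\sum_{0 \leq l'<l}2^{a_{l'}} \leq 2^{a_l}$, induction on $l$ proves~(\ref{sta:count}).

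Property (P3) is immediate from~(\ref{sta:count}). For (P4), every neighbor of $M_{x_0}$ in $Y-M_{x_0}$ lies in a separator of a center in $\mathcal{N}_1 \cup \cdots \cup \mathcal{N}_i$. A component of $M_{x_0}$ adjacent to such a separator lies in the graph in which the separator was taken. This needs checking only for a component inside $U_{x_0}$ and a separator $Z'_x$ of another center of level $i$. These are not adjacent, since the neighbors of that component in $Y_i$ all lie in $U_{x_0}$. Now apply Lemma~\ref{lem:tame}(iii) to each separator.
\end{proof}

Next we arrange the patches along an interval so that few patches of each level overlap.

\begin{lemma}\label{lem:order}
Suppose there are $q \geq 1$ centers, and let $I$ be an interval of positive length. There are intervals $I_x \subseteq I$ of length at least $|I|/(2q)$ and a function $g_2 : Y \to I$ of stretch at most $|I|/s_m$ such that $g_2(V_x) \subseteq I_x$ for every center $x$. If $r>\tau$ and $j<m$, then every point lies in $2^{O(a_j)}$ intervals $I_x$ of level $j$.
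\end{lemma}

\begin{proof}
We first order the vertices of $Y$. If $r \leq \tau$ any order will do. Otherwise we order a set $X$ at stage $j$ as follows, starting with $X=Y$ and $j=1$. At stage $m$ the order is arbitrary. For $j<m$, contract a maximal family of disjoint patches of level $j$ contained in $X$, and apply Lemma~\ref{lem:rounds} with $\sigma = r-a_j$. The bags have size at most $3^{a_j+2}$. List the rounds in order. Within the round $E_i$, first list the vertices represented by $E_i \cap W_i$, and then the set $E_i \setminus W_i$, ordered at stage $j+1$. By maximality, $E_i \setminus W_i$ contains no patch of level $j$.

If $v$ belongs to the round $E_i$, then a connected subset of $X$ whose span contains the position of $v$ either meets $W_i$, or lies in $E_i \setminus W_i$ together with $v$. Hence a patch of level $j<m$ whose span contains $v$ meets the bag of the round of $v$ at one of the stages $1,\ldots,j$. These bags have $2^{O(a_j)}$ elements, each a vertex or a patch of level at most $j$. By (P3), each element meets $2^{O(a_j)}$ patches of level $j$. So every position lies in the spans of $2^{O(a_j)}$ patches of level $j$.

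Sort the $2q$ endpoints of the spans of the patches, with left endpoints first in case of ties, and move them to equally spaced points of $I$. This gives intervals $I_x$ that intersect exactly when the spans do, so the bound on the overlap is preserved. Define
$$g_2(v) = \min\Big(\max I,\ \min_x\big(\max I_x + |I| \cdot d_Y(v,V_x)/s_m\big)\Big).$$
Let $v \in V_x$. Clearly $g_2(v) \leq \max I_x$. The term of any center $x'$ is at least $\min I_x$, because either $d_Y(v,V_{x'}) > s_m$, or $P_{x'}$ meets $P_x$ and so $I_{x'}$ meets $I_x$. Thus $g_2(v) \in I_x$.
\end{proof}

\section{Refining a Cell}\label{sec:refine}
We now combine the last two sections. Let $\alpha,\beta \geq 2$ be absolute constants, to be fixed in the next proof. For a cell $M$ with label $r$ put
$$\omega(M) = \beta^r + \sum_{\sigma=1}^r \beta^\sigma\nu_\sigma(M).$$
The {\em weight} $\Psi(M)$ is $\alpha^r\omega(M)$ if $r>\tau$, and $0$ otherwise.

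\begin{lemma}\label{lem:refine}
Let $M$ be a cell for $(g,L)$ with label $r \geq 1$ and interval $I$, and suppose that $N = 1+|\partial M|$ is at most $2^{\tau/3}$. We can change $g$ on $M \setminus \partial M$ to obtain a function $g'$ of stretch at most $L' = LN^2\Gamma^{O(1)}$, and partition $M$ into cells $M'$ for $(g',L')$ with labels less than $r$ and intervals $I(M') \subseteq I$, so that
\begin{enumerate}\setlength\itemsep{-2pt}
\item[(i)] $|\partial M'| \leq |\partial M| + \Gamma^{O(1)}$ for every $M'$;
\item[(ii)] every point lies in at most $N^2\Gamma^{O(1)}$ of the intervals $I(M')$;
\item[(iii)] for every point $y$, the sum of $\Psi(M')$ over the cells with $y \in I(M')$ is at most $\Psi(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the scale of $M$. Shrink $I$ if necessary and apply Lemma~\ref{lem:slabs}. If $u$ is a vertex of $\partial M$ nearest to $v$ in $M$, then (S3) gives $|g_0(v)-g(v)| \lesssim L(\rho(u)+d_M(u,v))$. Obtain $g_1$ by clamping $g_0$ to $g$ at $\partial M$ with a large enough slope $\lesssim L$. Call $v$ {\em disturbed} if $g_1(v) \neq g_0(v)$. Then every disturbed vertex lies in $B_M(u,\rho(u)/\Lambda^6)$ for some $u \in \partial M$. In particular $|g_1-g_0| \lesssim L\rho$ everywhere, and by (S1) only $O(N)$ slabs have a disturbed vertex.

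For each slab $Q$ with $Q^\circ \neq \emptyset$, apply Lemmas~\ref{lem:split} and~\ref{lem:order} with $Y=Q^\circ$, $s_0 = \rho_Q/\Lambda^{c_0} \leq s$ and the interval $I_Q$. Since $G$ is connected, (S2) shows that $Q^\circ$ has at most $N+O(k^2)$ components. So it has $N\Gamma^{O(1)}$ centers and separator vertices. On $Q^\circ$ we have $|g_1-g_2| \leq |g_1-g_0|+|I_Q| \lesssim L\rho_Q$. Define $g'$ on $Q^\circ$ by clamping $g_2$ to $g_1$ at $\partial Q^\circ$, with a slope $L\Gamma^{O(1)}$ large enough that $g'=g_2$ at distance more than $s_m$ from $\partial Q^\circ$. On $Z$ put $g'=g_1$. An edge of $M$ that is not inside some $Q^\circ$ has $g'=g_1$ at both ends, and $g'=g_1=g$ on $\partial M$. Hence $g'$ has stretch $L\Gamma^{O(1)}$.

The new cells are of two kinds. A non-empty set $M_x$ of level $j$ gets label $r-a_{j-1}-1$ and scale $\max(s_j,\Lambda^{-3}) \leq s$. Each remaining vertex becomes a cell with label $0$ and scale $\Lambda^{-3}$. If the patch $P_x$ misses $\partial Q^\circ$, then $M_x$ gets the interval $I_x$. Any other cell in $Q$ gets $I_Q$ if it has no disturbed vertex, and $I$ if it has one. Since a clamped function lies between the two functions it comes from, each interval contains the image of its cell under $g'$. Each has length at least $\rho_Q/(LN^2\Gamma^{O(1)})$. So these are cells for $(g',L')$. Property (i) follows from (S2) and (P1). Property (ii) holds because the cells whose intervals contain a given point come from $O(N)$ slabs.

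For (iii) we may assume $r>\tau$. Fix a point $y$, and call a new cell {\em active} if its interval contains $y$.

\sta{\label{sta:active} For $j<m$, at most $2^{O(a_j)}(1+\nu)$ cells of level $j$ are active, where $\nu = \nu_{r-a_j}(M)$.}

By (S4), there are $O(1+\nu)$ slabs with $y \in I_Q$. We show that $O(\nu)$ slabs have a cell $M_x$ of level $j$ with a disturbed vertex. A patch of level $j$ has rank at least $r-a_j \geq 1$ and at most $s_0$ vertices. So the patch of such a cell lies in a ball $B_M(u,2\rho(u)/\Lambda^6)$ with $u \in \partial M$. This ball has rank at least $r-a_j$ and, by sparseness, at most $s$ vertices. Choose disjoint balls of this kind greedily in order of decreasing radius. At most $\nu$ are chosen. After tripling their radii they cover all the cells in question, and each of them meets $O(1)$ slabs by (S1).

Thus the active cells of level $j$ come from $O(1+\nu)$ slabs. By Lemma~\ref{lem:order}, each slab has $2^{O(a_j)}$ of them whose patches miss $\partial Q^\circ$. Of the other patches, (P3) lets us select a $2^{-O(a_j)}$ fraction that are pairwise disjoint. At most $\nu$ of the selected patches meet $\partial M$. The rest are adjacent to $Z$, and by (S2) there are $O(c^{a_j})$ of those in each slab. This proves~(\ref{sta:active}).

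Let $\nu^*_\sigma(M')$ be defined like $\nu_\sigma(M')$, but counting only sets that meet $\partial M$. The new cells are disjoint and have scales at most $s$, so $\sum_{M'}\nu^*_\sigma(M') \leq \nu_\sigma(M)$. A cell $M'$ of level $j$ has label $r-e_j$, where $e_j = a_{j-1}+1$, and $a_j \leq 2e_j$ for $j<m$. There is an absolute constant $C$ such that
$$\nu_\sigma(M') \leq \nu^*_\sigma(M') + C^{r-\sigma} \qquad \mbox{for } 1 \leq \sigma \leq r-e_j.$$
For $j<m$ this follows from (S2) and (P4). For $j=m$ it holds because $|\partial M' \setminus \partial M| \leq \Gamma^{O(1)} \leq 2^\tau$ and $e_m>\tau$. We also take $C$ so large that the bound in~(\ref{sta:active}) is at most $C^{e_j}(1+\nu)$. By (ii), at most $2^\tau \leq C^{e_m}$ cells of level $m$ are active.

Set $\beta = 2C$ and $\alpha = 4C\beta^2$. Then $\omega(M') \leq 2\beta^r + \sum_\sigma\beta^\sigma\nu^*_\sigma(M')$. For every level $j$, the number of active cells of that level, multiplied by $\beta^r$, is at most $(C\beta^2)^{e_j}\omega(M)$. The $e_j$ are distinct positive integers, so the total weight of the active cells is at most
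$$\alpha^{r-1}\omega(M) + \sum_{e \geq 1} 2\alpha^{r-e}(C\beta^2)^e\omega(M) = \Big(\frac{1}{\alpha}+\frac{2}{3}\Big)\Psi(M) \leq \Psi(M).$$
This proves (iii).
\end{proof}

\section{Embeddings with Prescribed Vertices}\label{sec:prescribed}
The next lemma plays the role of~\cite[Theorem 1.4]{CLN}, and like that theorem it is proved by folding a layout. What matters here is that the product of stretch and congestion is linear in the bandwidth $w$, whereas in~\cite{CLN} it is cubic.

\begin{lemma}\label{lem:extend}
Let $M$ be an induced subgraph of $G$ with a layout of bandwidth at most $w$, where $w \geq 1$. Let $S$ be a set of $N$ vertices of $M$ meeting every component, let $I$ be an interval with $|I| \geq |M|/w$, and let $g : M \to I$ have stretch at most $1$. Then we can find in polynomial time a function $f : M \to I$ that agrees with $g$ on $S$ and has stretch $O(N)$ and congestion $O(k^3N^4w)$.
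\end{lemma}

\begin{proof}
Put $\ell=|I|$ and $K=4kN$. If $\ell \leq 1$ then $|M| \leq w$ and we take $f=g$, so assume $\ell>1$. To {\em fold} a function into an interval is to reflect its values repeatedly in the ends of the interval until they lie inside it.

\sta{\label{sta:two} Let $Y \subseteq M$, and let $A \neq \emptyset$ and $A'$ be disjoint subsets of $Y$ of size at most $K$ such that every path from $A$ to $A'$ in $Y$ has at least $|Y|/K$ vertices. Then for some $e \geq 1$ there is a function $Y \to [0,e]$ of stretch at most $1$ and congestion $O(K^3w)$ that is $0$ on $A$ and $e$ on $A'$.}

Let $y = |Y|/(10K^2w)$. If $y \leq 1$, use the indicator function of $A'$. Otherwise number $Y$ by $1,\ldots,|Y|$ in the order of the layout. Let $\psi(v)$ be the difference between the number of $v$ and the nearest number of a vertex in $A \cup A'$, in absolute value, divided by $w$. Then $\psi$ has stretch at most $1$, congestion $O(Kw)$ and maximum at most $10K^2y$. At most $2K(2yw+1) < |Y|/K$ vertices have $\psi \leq y$, so no component of this set meets both $A$ and $A'$. Replace $\psi$ by $2y-\psi$ on the components that meet $A'$, and fold the result into $[0,2y]$. This proves~(\ref{sta:two}).

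\sta{\label{sta:rooted} There is a function $\theta : M \to [0,3\ell]$ of stretch at most $1$ and congestion $O(K^3w)$ that vanishes on $S$ and satisfies $\theta(v) \geq \frac12\min(d_M(v,S),\ell)-1$ for all $v$.}

Let $D_i$ be the set of vertices at distance $i$ from $S$. By sparseness, $|D_0|+\cdots+|D_i| \leq K(i+1)/2$. Split the indices $0,1,2,\ldots$ into consecutive blocks, ending each block as soon as the average of $|D_i|$ over it is at most $K$. Let $0=i_0<i_1<\cdots$ be the last indices of the blocks. Each proper initial part of a block has average more than $K$. Hence $|D_{i_l}| \leq K$ for all $l$, and for every $i$ at least half of the indices $0,\ldots,i$ are last in their blocks.

The union $Y$ of the layers from $D_{i_{l-1}}$ to $D_{i_l}$ has at most $K(i_l-i_{l-1}+1)$ vertices. So, as long as it is non-empty, (\ref{sta:two}) applies with these two layers as $A$ and $A'$. Placing the resulting functions end to end gives a function of stretch at most $1$ and congestion $O(K^3w)$ that vanishes on $S$ and is at least $d_M(v,S)/2-1$ at every $v$. Finally, for each integer $i \geq \ell$, shrink the segment $[i,i+1]$ of the line to length $\min(1,n_i/w)$, where $n_i$ vertices are mapped to $[i,i+1)$. The congestion remains $O(K^3w)$, and the range has length at most $\lceil\ell\rceil+|M|/w \leq 3\ell$. This proves~(\ref{sta:rooted}).

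Let $y_1<\cdots<y_q$ be the values of $g$ on $S$, and for $z \geq 0$ put
$$F_i(z) = y_1 - z + \sum_{l<i}\max(y_{l+1}-y_l-4z,\,0).$$
Then $F_i(0)=y_i$, the slope of $F_i$ is between $-4N$ and $-1$, and $|F_i(z)-F_{i'}(z)| \leq \max(|y_i-y_{i'}|-4z,0)$. Map $v$ to $F_i(\theta(v))$, where $y_i$ is the value of $g$ at a vertex of $S$ nearest to $v$. If the ends of an edge $vv'$ use $y_i$ and $y_{i'}$, then
$$|y_i-y_{i'}| \leq \min(\ell,\,2d_M(v,S)+2) \leq 4\theta(v)+6.$$
So the map has stretch at most $4N+6$. Its congestion is at most $N$ times that of $\theta$, and its range lies in $[y_1-3\ell,y_q]$. Folding it into $I$ gives $f$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\begin{lemma}\label{lem:main}
A $k$-sparse graph $G$ with a rank function has bandwidth $2^{O(k)}$. Given an oracle for the rank function, such a layout can be found in time $2^{2^{O(k)}}n^{O(1)}$.
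\end{lemma}

\begin{proof}
We show by induction on $R$ that every connected set of rank at most $R$ has a layout of bandwidth at most $w(R)$, where
$$w(0)=0, \qquad w(R) = 2^{\tau^2} \mbox{ for } 1 \leq R \leq \tau, \qquad w(R) = 4^{\tau^2}(2\alpha\beta)^R \mbox{ for } R>\tau.$$
This suffices, since $\tau^2<4k$ and layouts of components can be concatenated. The case $R=0$ is trivial. By restricting the rank function we may assume that $G$ itself is connected and has rank $R \geq 1$.

Start with $g=0$, $L=1$ and the single cell $V(G)$, with label $R$, scale $n$ and interval $[0,n]$. Its weight is at most $(\alpha\beta)^R$. Apply Lemma~\ref{lem:refine} to all cells with positive label, and do this $\tau$ times in all. By part (i) of that lemma, every cell $M$ that arises has $|\partial M| \leq \tau\Gamma^{O(1)} = \Gamma^{O(1)}$, so its hypothesis always holds. At the end $L = \Gamma^{O(\tau)}$, and every label $r(M)$ is at most $\max(R-\tau,0)$. Every point lies in the intervals of $\Gamma^{O(\tau)}$ cells, and these cells have total weight at most $(\alpha\beta)^R$.

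Divide $g$ and all intervals by $L$, and put $w_0 = \Lambda^4L^2 = \Gamma^{O(\tau)}$. Now $g$ has stretch at most $1$, and $|I(M)| \geq |M|/w_0$ for every cell $M$. Each component of a cell has rank less than $R$, so it is a proper subset of $V(G)$ and meets $\partial M$. Lay out each cell by induction, and apply Lemma~\ref{lem:extend} with $S=\partial M$ and $w = w(r(M))+w_0$. An edge between two cells keeps its length under $g$, so the resulting functions combine to a function on $G$ of stretch $\Gamma^{O(1)}$.

Consider an interval of length $1$ and the cells whose intervals meet it. Those whose intervals lie inside it have at most $w_0\sum|I(M)| = \Gamma^{O(\tau)}$ vertices in total. The intervals of the others contain one of its two ends. Sorting the vertices therefore gives a layout of bandwidth at most
$$\Gamma^{O(\tau)} + \Gamma^{O(1)}\max_y \sum_{M \,:\, y \in I(M)} w(r(M)).$$
If $R \leq \tau$ then all labels are $0$, and this is at most $2^{\tau^2}$. Let $R>\tau$. The first term and the cells with labels at most $\tau$ contribute at most $\Gamma^{O(\tau)}2^{\tau^2} \leq w(R)/2$. Every other cell satisfies $w(r(M)) \leq 4^{\tau^2}2^{R-\tau}\Psi(M)$, so these cells contribute at most $\Gamma^{O(1)}2^{-\tau}w(R) \leq w(R)/2$. This completes the induction.

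It remains to discuss the running time. The numbers $\nu_\sigma$ and the weights occur only in the analysis. Apart from Lemma~\ref{lem:order}, the construction uses shortest paths, minimum cuts, greedy choices, rank queries and rational arithmetic. In Lemma~\ref{lem:order} there are only $\Gamma^{O(1)}$ centers, so we can try all orders of the endpoints of the intervals $I_x$. We keep one in which intersecting patches have intersecting intervals and the overlap bounds hold. Each of the $\tau$ refinements multiplies the bit length of the numbers by $O(1)$ and adds $O(k+\log n)$. The recursive calls are made on disjoint sets, to depth at most $k$.
\end{proof}

Lemmas~\ref{lem:rules} and~\ref{lem:main} already show that $h(k) \leq 2^{O(k)}$. For the algorithm we need a rank function that we can evaluate.

\begin{lemma}\label{lem:oracle}
Given a connected $k$-sparse graph $G$, in time $2^{2^{O(k)}}n^{O(1)}$ we can either find a subtree of bandwidth greater than $k$, or obtain a rank function on $G$ that can be evaluated within the same time bound.
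\end{lemma}

\begin{proof}
In time $2^{O(9^k)}n^{O(1)}$ one can find a subtree of pathwidth greater than $k$ or a path decomposition of $G$ of width $O(3^k)$~\cite[Lemma 5.3, Theorems 2.10 and 2.11]{CLN}. Bandwidth is at least pathwidth, so assume the latter.

We first replace comparisons of sizes by containments. For a positive integer $s$, fix a maximal set of vertices with pairwise distances greater than $s$. By sparseness it can be colored with $O(k)$ colors so that vertices of the same color are at distance more than $5s$. For each color take the union of the balls of radius $2s$ around its vertices, and call a set {\em $s$-small} if it lies in one of these unions. A connected set with at most $s$ vertices is $s$-small, and a connected $s$-small set has at most $5ks$ vertices. For connected sets write $P \gg A$ if, for some power of two $s \leq 2n$, the set $A$ is $s$-small and $P$ is not $5k^2s$-small. Then
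$$|P| \geq \lambda|A| \quad\Longrightarrow\quad P \gg A \quad\Longrightarrow\quad |P| \geq k|A|.$$

Define {\em certificates} recursively. Every connected set has a certificate of value $0$, and one of value $1$ if it has an edge. A certificate of value $\sigma+1$ or $\sigma+j$ for a connected set $Y$ is a configuration inside $Y$ as in (R2) or (R3) respectively. Here each inequality $|P| \geq \lambda|A|$ is replaced by $P \gg A$, and each assumption of rank at least $\sigma$ by a certificate of value $\sigma$. Discarding part of a certificate gives one of any smaller value. If $V(G)$ has a certificate of value $k+1$, then repeated use of Lemma~\ref{lem:rules} turns it into a subtree of bandwidth greater than $k$. Otherwise the largest value of a certificate for $Y$ is a rank function.

By induction on the value, a certificate of value at most $k+1$ involves $q=2^{O(k)}$ sets. There are $2^{2^{O(k)}}$ choices for its recursive shape, and at most $(\log_2 n+2)^q \leq q^{O(q)}n$ choices for the numbers $s$ in its comparisons. Once these are fixed, we seek $q$ connected subsets of $Y$ subject to $2^{O(k)}$ conditions. Each condition says that given sets are disjoint, nested or adjacent, that a set has one vertex or more than one, or that a union of sets is or is not small. This is solved by dynamic programming along the path decomposition. For each set, a state records its intersection with the current bag, the partition of this intersection into components so far, and whether the set is already complete. It also records $O(k)$ bits for each condition. There are $2^{2^{O(k)}}$ states.
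\end{proof}

The running time is now polynomial unless $\log n \leq 2^{O(k)}$. As in the concluding remarks of~\cite{CLN}, we handle that range by a polylogarithmic bound. Feige~\cite{Feige} obtained such a bound in terms of local density with a randomized algorithm. A cruder one is enough for us, and the method of conditional expectations gives it deterministically.

\begin{lemma}\label{lem:polylog}
Given a connected $k$-sparse graph on $n \geq 2$ vertices, we can find a layout of bandwidth $O(k^3\log^3n)$ in polynomial time.
\end{lemma}

\begin{proof}
We may assume $k \leq n$. For each $0 \leq i \leq \log_2n$, take a maximal set of vertices with pairwise distances greater than $2^i$. For each $x$ in it let $\xi_{i,x}$ be an independent uniform element of $\{1,\ldots,2^i\}$, and put
$$f(v) = \sum_{i,x}\min\big(\xi_{i,x},\ \max(2^{i+1}-d(v,x),0)\big).$$
Say that $\xi_{i,x}$ {\em affects} $v$ if $d(v,x)<2^{i+1}$. By sparseness, $\xi_{i,x}$ affects at most $k2^{i+2}$ vertices, and each vertex is affected by at most $q = 12k(\log_2n+1)$ variables. So $f$ has stretch at most $2q$ and takes integer values in $[0,qn]$. For each $v$ and $i$, some term of $f(v)$ is identically equal to a variable $\xi_{i,x}$.

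Fix the variables one at a time in order of decreasing $i$. Let $p_{v,y}$ be the conditional probability that $f(v)=y$, and let $u(v)$ be the number of unfixed variables affecting $v$. With $\eta=1/q$ and $\zeta=\eta/(24k)$, define
$$\Phi = \sum_{0 \leq y \leq qn}\exp\Big(\zeta\sum_v(1+\eta)^{u(v)}p_{v,y}\Big).$$
Initially $p_{v,y} \leq 2/n$, so $\Phi=O(qn)$. Suppose we fix $\xi_{i,x}$ at random. For a given $y$, let $X$ and $X'$ be the contributions of the affected vertices to the inner sum before and after this step. Then $\mathbb{E}X' = X/(1+\eta)$. After the step we still have $p_{v,y} \leq 2^{1-i}$, so $X' \leq 24k$. Since $e^z \leq 1+(1+\eta)z$ on $[0,\eta]$, we get $\mathbb{E}e^{\zeta X'} \leq e^{\zeta X}$. Thus some value of $\xi_{i,x}$ does not increase $\Phi$.

The probabilities can be computed by convolution. Evaluating $\Phi$ with relative error $n^{-2}$ and always choosing the best value, we end with $\Phi=O(qn)$. Then every value of $f$ is taken by $O(\zeta^{-1}\log n) = O(k^2\log^2n)$ vertices, and sorting by $f$ gives the layout.
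\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat each component separately, and replace $k$ by a large enough constant if it is smaller than that constant. If $G$ is not $k$-sparse we output a breadth first search tree of a violating ball. Otherwise Lemmas~\ref{lem:oracle} and~\ref{lem:main} produce one of the two required outputs in time $2^{2^{Ck}}n^{O(1)}$, for an absolute constant $C$. If $\log_2n \geq 2^{Ck}$ this is polynomial. If $\log_2n<2^{Ck}$ we use Lemma~\ref{lem:polylog} instead, which gives a layout of bandwidth $O(k^32^{3Ck}) = 2^{O(k)}$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}
Every layout of a cycle covers some interval twice, while a spanning tree of a cycle is a path. We iterate this difference at widely separated scales.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $b=2^{k+1}$. For all positive integers $j$ and $\ell$ we construct a subcubic cactus $G_j(\ell)$, having a vertex of degree $2$, such that
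\begin{enumerate}\setlength\itemsep{-2pt}
\item[(a)] every subtree of $G_j(\ell)$ has bandwidth at most $j$, and
\item[(b)] in every layout of $G_j(\ell)$ of bandwidth at most $b$, some interval $[y,y+\ell]$ with $y \in \mathbb{Z}$ lies in the spans of $2^{j+1}-2$ disjoint paths.
\end{enumerate}
In a layout of bandwidth $b' \leq b$, each path in (b) uses one of the positions $y+1,\ldots,y+b'$. Hence $\bw(G_k(1)) \geq 2^{k+1}-2$, as required.

Let $G_1(\ell)$ be a cycle on $\ell+2b+3$ vertices. Deleting the leftmost and the rightmost vertex of a layout leaves the two paths required in (b).

To construct $G_{j+1}(\ell)$, put $\ell_1=\ell$, and for $i=1,2,3$ put $H_i = G_j(\ell_i)$ and $\ell_{i+1} = \ell_i+10b|H_i|$. Let $q \geq 2\ell_4+4b$ be a common multiple of the numbers $3|H_i|$. Take a cycle made of three disjoint paths $A_1,A_2,A_3$ with $q$ vertices each, and divide $A_i$ into blocks of $3|H_i|$ consecutive vertices. For each block of $A_i$, add a copy of $H_i$ and join one of its vertices of degree $2$ to a middle vertex of the block.

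For (a) it suffices to consider a spanning tree. It consists of a path, which we may extend at both ends, with spanning trees of the copies attached to it. Take a layout of bandwidth at most $j$ of each attached tree, and cut its order into consecutive groups of $j$ vertices, the last possibly smaller. Insert these groups between consecutive vertices of the path, one group per edge, so that the group containing the attached vertex directly follows its neighbor on the path. The blocks are long enough that different trees use different edges. Every edge now has length at most $j+1$.

For (b), fix a layout of bandwidth at most $b$. Any interval of length $\ell_{i+1}$ inside the span of $A_i$ contains the span of a copy of $H_i$. Indeed, some vertex of $A_i$ is within $b$ of its midpoint, and the block of this vertex together with its copy is a connected set of $4|H_i|$ vertices.

Extend the spans of $A_1,A_2,A_3$ by $b$ at both ends. They then intersect pairwise, so they have a common point $y$, and each contains $[y-q/2,y]$ or $[y,y+q/2]$. Hence for some $i<i'$ the original spans of $A_i$ and $A_{i'}$ share an interval of length $q/2-2b \geq \ell_4$. This interval contains the span of a copy of $H_{i'}$, and so it contains an interval of length $\ell_{i'} \geq \ell_{i+1}$ that lies in the spans of $2^{j+1}-2$ disjoint paths of that copy. The latter interval contains the span of a copy of $H_i$, and so an interval of length $\ell_i \geq \ell$ that lies in the spans of $2^{j+1}-2$ further paths. Together with $A_i$ and $A_{i'}$ we have $2^{j+2}-2$ disjoint paths.
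\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that $2^{k+1}-2 \leq h(k) \leq 2^{O(k)}$, and that a layout meeting the upper bound, or a subtree of bandwidth greater than $k$, can be found in deterministic polynomial time. We do not know whether $h(k)^{1/k}$ converges, or whether the base $2$ in Theorem~\ref{thm:lower} can be increased.

Theorem~\ref{thm:lower} limits only algorithms whose lower bound on $\bw(G)$ is the bandwidth of a subtree. It does not rule out better approximation algorithms that use other certificates.

\end{document}
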